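\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{uremark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bma}{\bm{\alpha}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Almost Sure Discrepancy Bounds for Linear Forms on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $N^d$ points $k_1\alpha_1+\cdots+k_d\alpha_d \bmod 1$, $1\le k_j\le N$, are dual to a $d$-dimensional Kronecker sequence. Wu showed that for almost every $(\alpha_1,\dots,\alpha_d)$ the maximal order of their discrepancy is $(\log N)^d$, apart from powers of $\log\log N$. We give a short proof of this theorem. For the upper bound we expand the cube of indices into dyadic tent functions, apply the Erd\H{o}s--Tur\'an inequality to each tent with its own cutoff, and compute one fractional moment. Neither Beck's theorem nor any cancellation between frequencies is used. An additional variance estimate closes the gap between Wu's upper and lower bounds.
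\end{abstract}

\section{Introduction}

For a finite sequence on the circle $\R/\Z$, the discrepancy is the largest error made when the number of its points in an interval is replaced by the expected number. Let $\varphi$ be positive and nondecreasing. Using continued fractions, \cite{Khintchine} showed that for almost every $\alpha$ the discrepancy of $\alpha,2\alpha,\dots,N\alpha$ is $O(\log N\cdot\varphi(\log\log N))$ exactly when $\sum 1/\varphi(n)$ converges.

For the Kronecker sequence $\bma,2\bma,\dots,N\bma$ in $\R^d/\Z^d$, with boxes in place of intervals, \cite{Schmidt64} obtained the almost sure bound $(\log N)^{d+1+\varepsilon}$. Thirty years later \cite{Beck} saved a logarithm by exhibiting cancellation in the Fourier series of the discrepancy, and extended Khintchine's criterion to the bound $(\log N)^d\varphi(\log\log N)$.

This paper concerns the dual problem, in which the index is $d$-dimensional and the points lie on the circle. For $\bma=(\alpha_1,\dots,\alpha_d)\in\R^d$, put
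\[
D(\bma,x;N)=\sum_{\bk\in\{1,\dots,N\}^d}\chi_{[0,x)}(\bk\cdot\bma \bmod 1)-N^dx,
\qquad
\Delta(\bma;N)=\sup_{0<x\le1}|D(\bma,x;N)|.
\]
Our purpose is to give a short proof of the main theorem of \cite{Wu}.

\begin{theorem}[Wu]\label{thm:main}
Fix $d\ge2$ and a nondecreasing function $\varphi:[1,\infty)\to(0,\infty)$. Almost every $\bma\in\R^d$ satisfies, as $N\to\infty$,
\begin{align}
\sum_{n=1}^\infty\frac1{\varphi(n)}<\infty
&\ \Longrightarrow\
\Delta(\bma;N)\ll_{\bma,\varphi}(\log N)^d\,\varphi^3(\log\log N),
\label{eq:convergent}\\
\sum_{n=1}^\infty\frac1{\varphi(n)}=\infty
&\ \Longrightarrow\
\Delta(\bma;N)\gg_{\bma,\varphi}(\log N)^d\,\varphi(\log\log N)
\ \text{ for infinitely many }N.
\label{eq:divergent}
\end{align}
\end{theorem}

\begin{uremark}
Wu's proof of \eqref{eq:convergent} adapts Beck's. The discrepancy is smoothed, with an induction on $d$ to control the error, and its Fourier series is truncated four times. The remaining modes are made to cancel by a pairing of signed cells and by Beck's line method. Beck's theorem itself and an estimate of \cite{Fregoli} are among the inputs.

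None of these steps appears below. We quote only two results, both classical: the Erd\H{o}s--Tur\'an inequality for \eqref{eq:convergent} and, as Wu does, the theorem of \cite{Gallagher} for \eqref{eq:divergent}.
\end{uremark}

Wu leaves open whether the cube in \eqref{eq:convergent} can be removed. With one more estimate, which plays no part in the proof of Theorem \ref{thm:main}, our method shows that it can.

\begin{theorem}\label{thm:sharp}
For $d$ and $\varphi$ as in Theorem \ref{thm:main} and almost every $\bma\in\R^d$,
\[
\Delta(\bma;N)\ll_{\bma,\varphi}(\log N)^d\,\varphi(\log\log N)
\quad\Longleftrightarrow\quad
\sum_{n=1}^\infty\frac1{\varphi(n)}<\infty .
\]
\end{theorem}

\textbf{Motivation.}

Applied to all $N^d$ points at once, the Erd\H{o}s--Tur\'an inequality leads to the sum of the reciprocals of the divisors $n\prod_j\|n\alpha_j\|$ over $n\le N^d$. This sum is typically of order $(\log N)^{d+1}$. The extra logarithm comes from the large divisors, and these are the terms that Wu has to cancel.

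We split the cube of indices \emph{before} passing to exponential sums. The pieces are products of tent functions with dyadic widths $L_1,\dots,L_d$, and there are $O((\log N)^d)$ of them. A piece has mass $L_1\cdots L_d$, so at a cost of $O(1)$ only the frequencies $n\le L_1\cdots L_d$ need be considered. Its exponential sum is a product of Fej\'er kernels, concentrated where $\|n\alpha_j\|\ll1/L_j$ for every $j$. Together these two conditions give $n\prod_j\|n\alpha_j\|\ll1$. The large divisors therefore carry little weight, and absolute values suffice.

The model for a bound with one term for each dyadic shape is the work of \cite{Skriganov} on lattice points in polyhedra. For boxes, his error term is a sum over the dyadic diagonal rescalings of the dual lattice; see also \cite{TechnauWidmer}. That estimate assumes that no nonzero dual vector has a vanishing coordinate, which is false in our setting. Proposition \ref{prop:majorant} may be regarded as an elementary counterpart of it.

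The tents are those of the classical Faber--Schauder system, a standard tool in numerical integration; see \cite{DTU}. The gain from testing a lattice against such weights appears in \cite{Temlyakov} for Fibonacci and Frolov point sets, and, with smoother weights, in \cite{ChowTechnau} for Kronecker sequences.

\vspace{0.2cm}

\textbf{Plan of the paper.}

In Section \ref{sec:tents} we bound the discrepancy, for every $\bma$, by a positive sum of Fej\'er kernels. In Section \ref{sec:moment} we estimate a fractional moment of this sum and deduce \eqref{eq:convergent}. Section \ref{sec:divergent} proves \eqref{eq:divergent}, which completes Theorem \ref{thm:main}. The refinement in Theorem \ref{thm:sharp} is proved in Appendix \ref{app:sharp}.

\section{Expansion into tent functions}\label{sec:tents}

This section is deterministic. Its result is Proposition \ref{prop:majorant}, which replaces $\Delta(\bma;N)$ by a single majorant valid for all $N<2^m$.

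\subsection{Notations}

We write $\|t\|$ for the distance from $t$ to $\Z$. Implied constants may depend on $d$, and any other dependence is shown by a subscript. By periodicity we may take $\bma\in[0,1]^d$. The symbols $\Leb$, $\E$, $\Var$ and $\Cov$ refer to Lebesgue measure on this cube.

For an integer $L\ge1$, the tent function and the Fej\'er kernel are
\[
\Lambda_L(k)=\max\Bigl\{1-\frac{|k|}{L},\,0\Bigr\},
\qquad
F_L(t)=\sum_{k\in\Z}\Lambda_L(k)e^{2\pi\ii kt}
=\frac1L\Bigl(\frac{\sin\pi Lt}{\sin\pi t}\Bigr)^2 .
\]
In particular,
\begin{equation}\label{eq:fejer}
\sum_{k\in\Z}\Lambda_L(k)=L,\qquad
\int_0^1F_L(t)\,dt=1,\qquad
0\le F_L(t)\le\min\Bigl\{L,\frac1{L\|t\|^2}\Bigr\}.
\end{equation}
Let $\cD_m=\{1,2,4,\dots,2^{m-1}\}$. For each of the $m^d$ vectors $\bL=(L_1,\dots,L_d)\in\cD_m^d$, put
\[
V_{\bL}=\prod_{j=1}^dL_j,\qquad F_{\bL}(n\bma)=\prod_{j=1}^dF_{L_j}(n\alpha_j).
\]

\subsection{A majorant for the discrepancy}

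Define
\begin{equation}\label{eq:G}
G_m(\bma)=\sum_{\bL\in\cD_m^d}\ \sum_{n=1}^{V_{\bL}}\frac{F_{\bL}(n\bma)}{n}.
\end{equation}

\begin{proposition}\label{prop:majorant}
For every $\bma$ and all positive integers $m,N$ with $N<2^m$,
\[
\Delta(\bma;N)\ll m^d+G_m(\bma).
\]
\end{proposition}

We first write down the Faber--Schauder expansion of an interval.

\begin{lemma}\label{lem:tents}
Let $1\le N<2^m$. As a function on $\Z$, the indicator $\chi_{[1,N]}$ is a linear combination of integer translates of the tents $\Lambda_L$, $L\in\cD_m$, with at most two translates for each $L$ and with coefficients in $[-1,1]$.
\end{lemma}

\begin{proof}
Put $f=\chi_{[1,N]}$. Let $f_L$ agree with $f$ on $L\Z$ and be linear between consecutive points of $L\Z$. Then $f_1=f$ on $\Z$ and $f_{2^m}=0$, so $f=\sum_{L\in\cD_m}(f_L-f_{2L})$ on $\Z$. The difference $f_L-f_{2L}$ is linear between consecutive multiples of $L$ and vanishes on $2L\Z$. Hence
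\[
f_L(k)-f_{2L}(k)=\sum_{y\in L+2L\Z}\Bigl(f(y)-\frac{f(y-L)+f(y+L)}2\Bigr)\Lambda_L(k-y).
\]
The coefficient lies in $[-1,1]$, and it is zero unless $(y-L,y+L)$ contains $\frac12$ or $N+\frac12$. For fixed $L$ these intervals are disjoint, so at most two coefficients are nonzero.
\end{proof}

For example, when $N=5$ the expansion reads
\[
\chi_{[1,5]}(k)=\Lambda_4(k-4)+\tfrac12\Lambda_2(k-2)-\tfrac12\Lambda_2(k-6)+\tfrac12\Lambda_1(k-1)+\tfrac12\Lambda_1(k-5).
\]

For a finitely supported weight $w:\Z^d\to\R$, let
\[
\Delta_w(\bma)=\sup_{0<x\le1}\Bigl|\sum_{\bk}w(\bk)\bigl(\chi_{[0,x)}(\bk\cdot\bma\bmod1)-x\bigr)\Bigr|.
\]
This is a seminorm in $w$, and it equals $\Delta(\bma;N)$ when $w$ is the indicator of $\{1,\dots,N\}^d$. If $w$ takes nonnegative rational values, then the Erd\H{o}s--Tur\'an inequality \citep[Chapter 2, Theorem 2.5]{KN} gives, for every integer $H\ge1$ and with an absolute constant,
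\begin{equation}\label{eq:ET}
\Delta_w(\bma)\ll\frac1H\sum_{\bk}w(\bk)+\sum_{n=1}^H\frac1n\Bigl|\sum_{\bk}w(\bk)e^{2\pi\ii n\bk\cdot\bma}\Bigr|.
\end{equation}
(To obtain this from the usual statement for finite sequences, clear denominators and repeat each point according to its weight.)

\begin{proof}[\textbf{Proof of Proposition \ref{prop:majorant}}]
Apply Lemma \ref{lem:tents} in each coordinate and multiply out. The indicator of $\{1,\dots,N\}^d$ becomes a linear combination, with coefficients in $[-1,1]$, of weights
\[
w(\bk)=\prod_{j=1}^d\Lambda_{L_j}(k_j-y_j),\qquad y_j\in\Z,
\]
and at most $2^d$ weights occur for each $\bL\in\cD_m^d$. Such a weight is nonnegative and rational, its total mass is $V_{\bL}$, and its exponential sum in \eqref{eq:ET} has modulus $F_{\bL}(n\bma)$. The choice $H=V_{\bL}$ therefore gives
\[
\Delta_w(\bma)\ll1+\sum_{n=1}^{V_{\bL}}\frac{F_{\bL}(n\bma)}n .
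\]
Summing over the weights proves the proposition.
\end{proof}

\section{Estimating the majorant}\label{sec:moment}

The mean of $G_m$ is of order $m^{d+1}$, but it is inflated by rare large values. We use the standard remedy, a moment of order slightly less than one.

\begin{proposition}\label{prop:moment}
For $m\ge1$ and $\frac34\le p<1$,
\[
\E\,G_m^{\,p}\le\frac{6^dm^d}{1-p}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:fejer},
\[
\int_0^1F_L(t)^p\,dt\le2\int_0^{1/L}L^p\,dt+2\int_{1/L}^\infty\frac{dt}{L^pt^{2p}}
=2\Bigl(1+\frac1{2p-1}\Bigr)L^{p-1}\le6L^{p-1}.
\]
Multiplication by $n\ge1$ preserves Lebesgue measure on the torus, so
\begin{equation}\label{eq:oneterm}
\E\,F_{\bL}(n\bma)^p\le6^d\,V_{\bL}^{p-1}.
\end{equation}
Now use $(\sum a_i)^p\le\sum a_i^p$ for $a_i\ge0$, and $\sum_{n\le X}n^{-p}\le X^{1-p}/(1-p)$:
\[
\E\,G_m^{\,p}\le6^d\sum_{\bL\in\cD_m^d}V_{\bL}^{p-1}\sum_{n=1}^{V_{\bL}}n^{-p}\le\frac{6^dm^d}{1-p}.\qedhere
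\]
\end{proof}

\begin{proof}[\textbf{Proof of the convergent part \eqref{eq:convergent} of Theorem \ref{thm:main}}]
Monotonicity gives $r/\varphi(r)\le\sum_{n\le r}1/\varphi(n)$, so
\begin{equation}\label{eq:phi}
r\ll_\varphi\varphi(r).
\end{equation}
Let $r\ge4$ be an integer so large that $\varphi(r)\ge1$, and take $m_r=\lceil4e^r\rceil$ and $p=1-1/r$. Then $m_r^{1/r}\ll1$ and $3p\ge2$. By Markov's inequality, Proposition \ref{prop:moment} and \eqref{eq:phi},
\[
\Leb\bigl\{G_{m_r}>m_r^d\varphi^3(r)\bigr\}
\ll\frac{r\,m_r^d}{\bigl(m_r^d\varphi^3(r)\bigr)^p}
\ll\frac r{\varphi^2(r)}\ll_\varphi\frac1{\varphi(r)}.
\]
By the Borel--Cantelli lemma, almost every $\bma$ satisfies $G_{m_r}(\bma)\le m_r^d\varphi^3(r)$ for all large $r$.

Given a large $N$, choose $r=\lfloor\log\log N\rfloor$. Since $e^r\le\log N<e^{r+1}$ and $e<4\log2$, we have
\begin{equation}\label{eq:choice}
N<2^{m_r},\qquad m_r\le5\log N,\qquad\varphi(r)\le\varphi(\log\log N).
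\end{equation}
Proposition \ref{prop:majorant} now gives $\Delta(\bma;N)\ll m_r^d\varphi^3(r)\ll(\log N)^d\varphi^3(\log\log N)$.
\end{proof}

\section{The divergent part}\label{sec:divergent}

As in \cite{Beck} and \cite{Wu}, the lower bound comes from one resonant frequency $n$. Following Wu, we obtain this frequency from the theorem of \cite{Gallagher}.

\begin{theorem}[Gallagher]\label{thm:gallagher}
If $\psi:\N\to(0,\infty)$ is nonincreasing and $\sum_n\psi(n)(\log n)^{d-1}=\infty$, then for almost every $\bma\in\R^d$ the inequality $\prod_{j=1}^d\|n\alpha_j\|<\psi(n)$ has infinitely many solutions $n\in\N$.
\end{theorem}

We work with the unsmoothed discrepancy, whose $n$th Fourier coefficient is given exactly by a product of geometric sums, and we find a suitable $N$ by averaging.

\begin{lemma}\label{lem:lower}
For almost every $\bma$ and all sufficiently large $n$, there is an integer $N\in(n^3,2n^3]$ with
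\[
\Delta(\bma;N)\gg\frac1{n\prod_{j=1}^d\|n\alpha_j\|}.
\]
\end{lemma}

\begin{proof}
For nonempty $S\subseteq\{1,\dots,d\}$ put $\alpha_S=\sum_{j\in S}\alpha_j$. The set where $\|n\alpha_S\|<n^{-2}$ has measure at most $2n^{-2}$. By the Borel--Cantelli lemma we may therefore assume that $\|n\alpha_S\|\ge n^{-2}$ for all $S$ and all large $n$. Consider
\[
P(N)=\prod_{j=1}^d\bigl(1-e^{2\pi\ii Nn\alpha_j}\bigr)
=1+\sum_{S\ne\emptyset}(-1)^{|S|}e^{2\pi\ii Nn\alpha_S}.
\]
The average of $e^{2\pi\ii Nn\alpha_S}$ over $n^3<N\le2n^3$ has modulus at most $1/(2n^3\|n\alpha_S\|)\le1/(2n)$. So the average of $P(N)$ is $1+O(1/n)$, and for large $n$ some $N$ in this range has $|P(N)|\ge\frac12$.

What remains is a case of Koksma's inequality. For $0\le y<1$,
\[
\int_0^1\bigl(\chi_{[0,x)}(y)-x\bigr)e^{2\pi\ii nx}\,dx=-\frac{e^{2\pi\ii ny}}{2\pi\ii n}.
\]
Summing over the points $y=\bk\cdot\bma\bmod1$, we get
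\[
2\pi n\,\Delta(\bma;N)\ge\Bigl|\sum_{\bk\in\{1,\dots,N\}^d}e^{2\pi\ii n\bk\cdot\bma}\Bigr|
=\frac{|P(N)|}{\prod_j|1-e^{2\pi\ii n\alpha_j}|}
\ge\frac1{2(2\pi)^d\prod_j\|n\alpha_j\|}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of the divergent part \eqref{eq:divergent} of Theorem \ref{thm:main}}]
Put
\[
\psi(n)=\frac1{n(\log n)^d\varphi(\log\log n+2)}\qquad(n\ge3),
\]
and $\psi(1)=\psi(2)=\psi(3)$. This function is nonincreasing. By the integral test and the substitution $u=\log\log n+2$, the series $\sum\psi(n)(\log n)^{d-1}$ diverges together with $\sum1/\varphi(n)$. For almost every $\bma$, Theorem \ref{thm:gallagher} and Lemma \ref{lem:lower} thus give infinitely many $n$, each with an $N\in(n^3,2n^3]$, such that
\[
\Delta(\bma;N)\gg(\log n)^d\varphi(\log\log n+2).
\]
Since $\log N\le4\log n$, and hence $\log\log N\le\log\log n+2$, this proves \eqref{eq:divergent}.
\end{proof}

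\appendix

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

To remove the cube we keep the majorant $G_m$ and sharpen the estimate for its tail.

\begin{proposition}\label{prop:tail}
For $d\ge2$, $m\ge1$ and real $K\ge1$,
\[
\Leb\bigl\{G_m>m^d(1+\log K)+2K\bigr\}\ll\frac{m^d}K.
\]
\end{proposition}

Write $G_m=A+B$, where $A$ consists of the terms of \eqref{eq:G} with $n\le V_{\bL}/K$, and $B$ of those with $V_{\bL}/K<n\le V_{\bL}$. We estimate the variance of $B$ by sorting pairs of frequencies according to their greatest common divisor, as is usual in metric number theory; compare \cite{Schmidt60}.

\begin{lemma}\label{lem:variance}
For $d\ge2$ we have $\Var B\ll Km^d$.
\end{lemma}

\begin{proof}
The variance is the sum of
\[
\frac1{nn'}\Cov\bigl(F_{\bL}(n\bma),F_{\bL'}(n'\bma)\bigr)
\]
over all pairs $(\bL,n)$, $(\bL',n')$ occurring in $B$. Write $n=ga$ and $n'=gb$ with $\gcd(a,b)=1$. By orthogonality,
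\[
\int_0^1F_L(nt)F_{L'}(n't)\,dt=\sum_{h\in\Z}\Lambda_L(hb)\Lambda_{L'}(ha),
\]
which lies between $1$ and $1+2\min\{L/b,L'/a\}$. Multiplying over the coordinates and subtracting the product of the means, which is $1$, we obtain
\begin{equation}\label{eq:cov}
0\le\Cov\bigl(F_{\bL}(n\bma),F_{\bL'}(n'\bma)\bigr)
\ll\sum_{\emptyset\ne S\subseteq\{1,\dots,d\}}\ \prod_{j\in S}\min\Bigl\{\frac{L_j}b,\frac{L_j'}a\Bigr\}.
\end{equation}
By symmetry we may assume $a\le b$, at the cost of a factor $2$. Also $b\le V_{\bL'}\le2^{md}$. Put $\rho=a^{-1/4}b^{-3/4}$.

We first sum over $g$, on which the right side of \eqref{eq:cov} does not depend. The definition of $B$ forces $g>X:=\max\{V_{\bL}/(Ka),\,V_{\bL'}/(Kb)\}$. Since $\sum_{g>X}g^{-2}\le2/X$ for every $X>0$,
\begin{equation}\label{eq:gsum}
\sum_{g>X}\frac1{g^2ab}
\le2K\min\Bigl\{\frac1{bV_{\bL}},\frac1{aV_{\bL'}}\Bigr\}
\le2K\rho\prod_{j=1}^dL_j^{-3/4}(L_j')^{-1/4},
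\end{equation}
where the last step uses $\min\{x,y\}\le x^{3/4}y^{1/4}$.

Next we multiply \eqref{eq:cov} by \eqref{eq:gsum} and sum over $\bL,\bL'$, with $a,b,S$ fixed. This sum factors over the coordinates. A coordinate $j\notin S$ contributes a product of two geometric series, which is $O(1)$. A coordinate $j\in S$ contributes, with $u=aL/(bL')$,
\[
\sum_{L,L'\in\cD_m}L^{-3/4}(L')^{-1/4}\min\Bigl\{\frac Lb,\frac{L'}a\Bigr\}
=\rho\sum_{L,L'\in\cD_m}\min\{u^{1/4},u^{-3/4}\}\ll\rho m,
\]
because for each $L'$ the values of $u$ form a geometric progression of ratio $2$. Writing $s=|S|$, we arrive at
\[
\Var B\ll K\sum_{s=1}^dm^s\sum_{1\le a\le b\le2^{md}}\rho^{s+1}.
\]
For $s=1$ we have $\sum_{a\le b}\rho^2\ll1/b$, so the inner sum is $O(m)$. For $s\ge2$ we have $\sum_{a\le b}\rho^{s+1}\le\sum_{a\le b}\rho^3\ll1/b^2$, so the inner sum is $O(1)$. Thus $\Var B\ll K(m^2+m^d)\ll Km^d$.
\end{proof}

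\begin{proof}[\textbf{Proof of Proposition \ref{prop:tail}}]
Using \eqref{eq:oneterm} with $p=\frac34$, as in Proposition \ref{prop:moment}, we find
\[
\E\,A^{3/4}\ll\sum_{\bL\in\cD_m^d}V_{\bL}^{-1/4}\sum_{n\le V_{\bL}/K}n^{-3/4}\ll m^dK^{-1/4}.
\]
Markov's inequality gives $\Leb\{A>K\}\ll m^d/K$. On the other hand,
\[
\E\,B=\sum_{\bL\in\cD_m^d}\ \sum_{V_{\bL}/K<n\le V_{\bL}}\frac1n\le m^d(1+\log K),
\]
and $\Leb\{B>\E\,B+K\}\ll m^d/K$ by Lemma \ref{lem:variance} and Chebyshev's inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
Suppose that $\sum1/\varphi(n)<\infty$. For large $r$, apply Proposition \ref{prop:tail} with $m=m_r=\lceil4e^r\rceil$ and $K=m_r^d\varphi(r)$. The exceptional set has measure $O(1/\varphi(r))$, and $1+\log K\ll r+\varphi(r)\ll_\varphi\varphi(r)$ by \eqref{eq:phi}. By the Borel--Cantelli lemma, almost every $\bma$ satisfies $G_{m_r}(\bma)\ll_\varphi m_r^d\varphi(r)$ for all large $r$. Proposition \ref{prop:majorant} and \eqref{eq:choice} then give the stated bound.

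Suppose that $\sum1/\varphi(n)=\infty$, and put $\varphi_1(t)=\varphi(t)\sum_{n\le t}1/\varphi(n)$. Then $\varphi_1$ is nondecreasing, $\varphi_1/\varphi\to\infty$, and $\sum1/\varphi_1(n)=\infty$ by the Abel--Dini theorem. Applying \eqref{eq:divergent} to $\varphi_1$ shows that the stated bound fails for almost every $\bma$.
\end{proof}

\end{document}
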